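\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\simplicial}{{\mathcal S}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Cyclotomic matroids and line sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin and Reiner proved that the matroid of the $n^{th}$ roots of unity
over $\QQ$ is dual to a direct sum of simplicial matroids.  We deduce this
from the observation that a nonzero table whose lines all sum to zero has a
nonzero entry outside its first row, first column, and so on.  The proof
treats all $n$ at once, and uses only the degree of the cyclotomic field and
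a comparison of dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a duality, discovered by Martin and
Reiner~\cite{MartinReiner}, between a matroid from number theory and a
matroid from topology.  Very little matroid theory is involved.  A finite
family of vectors $(v_e)_{e \in E}$ {\it represents} a matroid $M$ on $E$,
whose {\it bases} index the maximal independent subfamilies, or equivalently
the minimal subfamilies with the same span as the whole family.  Their
complements in $E$ are the bases of the {\it dual} matroid $M^*$.
See~\cite{Oxley} for the general theory.

To define the first matroid, write $Z_m$ for the group of complex $m^{th}$
roots of unity, and fix a generator $\zeta$ of $Z_n$.  The elements of $Z_n$
span the $\QQ$-vector space $\QQ(\zeta)$, and the matroid they represent is
the {\it cyclotomic matroid} $\mu_n$.  If $n$ has prime factorization
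$p_1^{m_1} \cdots p_r^{m_r}$, its rank is given by the textbook
formula~\cite[Chapter~VI, Theorem~3.1]{Lang}
\begin{equation}
\label{degree}
\dim_\QQ \QQ(\zeta) = \phi(n) = t\,(p_1-1) \cdots (p_r-1),
\qquad \text{where } t := \frac{n}{p_1 \cdots p_r}.
\end{equation}
This formula is also assumed in~\cite{MartinReiner}.  It is the only result
that our proof quotes.

For the second matroid, take disjoint vertex sets of sizes $p_1,\ldots,p_r$,
and let $\Delta^{r-1}_{p_1,\ldots,p_r}$ be the simplicial complex whose
facets consist of one vertex from each set.  The {\it simplicial matroid}
$\simplicial(\Delta^{r-1}_{p_1,\ldots,p_r},\QQ)$ has these facets as its
ground set, and is represented over $\QQ$ by their
boundaries\footnote{Chains are augmented, so for $r=1$ the boundary of a
vertex is the empty face.}
$$
[u_1,\ldots,u_r] \ \longmapsto \
\sum_{i=1}^r (-1)^{i-1} [u_1,\ldots,\widehat{u_i},\ldots,u_r].
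$$

\begin{theorem}[{\cite[Theorem~1]{MartinReiner}}]
\label{main-theorem}
For every positive integer $n$, with prime factorization
$n=p_1^{m_1} \cdots p_r^{m_r}$, the dual of $\mu_n$ is isomorphic to the
direct sum of $t=p_1^{m_1-1} \cdots p_r^{m_r-1}$ copies of
$\simplicial(\Delta^{r-1}_{p_1,\ldots,p_r},\QQ)$.
\end{theorem}

\noindent
These simplicial matroids go back to Bolker~\cite{Bolker}.  Together with his
work and that of Adin~\cite{Adin}, the theorem was used
in~\cite{MartinReiner} to bound the number of bases of $\QQ(\zeta)$
contained in $Z_n$.

The original proof reduces to square-free $n$, computes the cohomology of the
complex by the K\"unneth formula, and identifies $\QQ(\zeta)$ with a tensor
product of smaller cyclotomic fields.  Musiker and
Reiner~\cite[\S5]{MusikerReiner} revisited the square-free case.  They
checked directly that each row of the boundary matrix is a linear relation on
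$Z_n$, namely the vanishing sum over a regular $p_i$-gon, and they obtained
the rank $n-\phi(n)$ from shellability and an Euler characteristic.
Meshulam~\cite{Meshulam} described the span of the rows by the Fourier
transform.  That the regular $p_i$-gons generate all relations on $Z_n$ is a
theorem of R\'edei~\cite{Redei}, de~Bruijn~\cite{deBruijn} and
Schoenberg~\cite{Schoenberg}, so its proofs give further routes to
Theorem~\ref{main-theorem}.  The one by Lam and
Leung~\cite[Theorem~2.2]{LamLeung} again uses tensor products.  Over $\QQ$
there is also a folklore argument, which recognizes the span of the polygons
as an ideal of $\QQ[x]/(x^n-1)$, finds the greatest common divisor of its
generators by comparing complex roots, and applies B\'ezout's identity.

Our proof needs none of these tools, nor the reduction to square-free $n$.
Let $\partial$ be the block-diagonal matrix made of $t$ copies of the
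boundary matrix.  We write down two injective linear maps
\begin{equation}
\label{injections}
\QQ(\zeta)^* \ \hookrightarrow \ \ker\partial \ \hookrightarrow \ \QQ^{\phi(n)},
\end{equation}
where $\QQ(\zeta)^*$ is the dual vector space.  Each map is just the
restriction of a function to a subset of its domain.  The two ends have the
same dimension, and the theorem follows.

Both maps have precedents.  The first appears, for square-free $n$ and in
tensor product coordinates, in the work of Beck and
Ho\c{s}ten~\cite[\S4]{BeckHosten} on cyclotomic and transportation polytopes.
Tables are also used to study relations among roots of unity by Coppersmith
and Steinberger~\cite{CoppersmithSteinberger, Steinberger}.  The second is
the easy half of the familiar count of degrees of freedom in a table with
given margins; in transposed form, it is the usual way of rewriting roots of
unity in an integral basis (compare~\cite{Bosma}).  Our contribution is the
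observation that these two injections already make a complete proof.

Theorem~\ref{main-theorem} is proved in Section~\ref{proof-section}.
Section~\ref{integer-section}, which is not needed for that proof, shows that
the same idea recovers the known refinements over $\ZZ$.

\section{Proof of Theorem~\ref{main-theorem}}
\label{proof-section}

We begin with the standard criterion for two represented matroids to be dual.

\begin{lemma}
\label{duality-lemma}
Let $M$ be represented by vectors $(v_e)_{e \in E}$ spanning a space $V$, and
let $M'$ be represented by the columns of a matrix $A$, also indexed by $E$.
Suppose that
$$
\ker A = \{ (\lambda(v_e))_{e \in E} \ : \ \lambda \in V^* \}.
$$

Then $M'=M^*$.
\end{lemma}

\begin{proof}
A set $T \subset E$ is independent in $M'$ exactly when no nonzero vector of
$\ker A$ vanishes on $E \setminus T$.  By hypothesis, this says that no
nonzero functional kills all $v_e$ with $e \notin T$, that is, these vectors
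span $V$.  So the maximal independent sets of $M'$ are the complements of the
minimal spanning sets of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
The subgroups $Z_{p_1},\ldots,Z_{p_r}$ of $Z_n$ have coprime orders, so their
product is direct and has index $t$.  Since $\zeta$ generates the quotient,
each $z \in Z_n$ is uniquely of the form
\begin{equation}
\label{coordinates}
z = \zeta^a \omega_1 \cdots \omega_r,
\qquad 0 \leq a < t, \quad \omega_i \in Z_{p_i}.
\end{equation}
Label the $i^{th}$ vertex set of the complex by $Z_{p_i}$, and let $z$ label
the facet $[\omega_1,\ldots,\omega_r]$ in copy number $a$.  The face obtained
by deleting its $i^{th}$ vertex occurs in the boundaries of exactly the
facets $z\omega$ with $\omega \in Z_{p_i}$, always with the sign
$(-1)^{i-1}$.  Hence $\ker\partial$ consists of the functions
$c: Z_n \rightarrow \QQ$ satisfying
\begin{equation}
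\label{line-sums}
\sum_{\omega \in Z_{p_i}} c(z\omega) = 0
\qquad \text{for all } z \in Z_n \text{ and } 1 \leq i \leq r.
\end{equation}

The elements of $Z_{p_i}$ sum to zero, so the restriction to $Z_n$ of any
linear functional on $\QQ(\zeta)$ satisfies~\eqref{line-sums}.  Because $Z_n$
spans $\QQ(\zeta)$, these restrictions form a subspace of $\ker\partial$ of
dimension $\phi(n)$.

Now let $B$ be the set of roots~\eqref{coordinates} with $\omega_i \neq 1$
for all $i$, so that
$$
|B| = t\,(p_1-1) \cdots (p_r-1) = \phi(n).
$$
Suppose that $c \in \ker\partial$ and $c(z) \neq 0$.  A vanishing sum cannot
have exactly one nonzero term.  So if $z$ has $\omega_i=1$,
then~\eqref{line-sums} lets us change $\omega_i$, and no other coordinate,
while keeping $c(z) \neq 0$.  Doing this for each such $i$ moves $z$ into
$B$.  Thus the restriction map $\ker\partial \rightarrow \QQ^B$ is injective,
and $\dim\ker\partial \leq \phi(n)$.

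The restrictions of functionals therefore fill $\ker\partial$, and
Lemma~\ref{duality-lemma} applies.
\end{proof}

Some remarks on the argument follow.

\begin{remark}
The coordinates~\eqref{coordinates} arrange $Z_n$ in $t$ tables of size
$p_1 \times \cdots \times p_r$, and~\eqref{line-sums} says that $c$ sums to
zero along every line parallel to an axis.  For $n=12$ the tables are as
follows, with the elements of $B$ boxed.
$$
\begin{pmatrix}
1 & \zeta^4 & \zeta^8 \\[3pt]
\zeta^6 & \boxed{\zeta^{10}} & \boxed{\zeta^{2}}
\end{pmatrix}
\qquad\qquad
\begin{pmatrix}
\zeta & \zeta^5 & \zeta^9 \\[3pt]
\zeta^7 & \boxed{\zeta^{11}} & \boxed{\zeta^{3}}
\end{pmatrix}
$$
\end{remark}

\begin{remark}
\label{basis-remark}
Composing the two injections~\eqref{injections} shows that no nonzero
functional vanishes on $B$.  Since $|B|=\phi(n)$, the set $B$ is a basis of
$\QQ(\zeta)$.  For square-free $n$, it is the well-known basis of primitive
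$n^{th}$ roots of unity; see~\cite{Johnsen}.
\end{remark}

\begin{remark}
Once the roots have been labeled, the proof uses only that they sum to zero
along lines and span a space of dimension $\phi(n)$.  Let $\Phi_n$ be the
cyclotomic polynomial, and let $\FF$ be any field.  The images of the roots
under the natural map
$\ZZ[\zeta] \cong \ZZ[x]/(\Phi_n) \rightarrow \FF[x]/(\Phi_n)$ have both
properties over $\FF$.  So the same proof shows that their matroid is dual to
the direct sum of $t$ copies of
$\simplicial(\Delta^{r-1}_{p_1,\ldots,p_r},\FF)$, even if the characteristic
of $\FF$ divides $n$.
\end{remark}

\section{The case of integer coefficients}
\label{integer-section}

Here we transpose the argument in order to work over $\ZZ$.  Let $\ZZ^{Z_n}$
be the free abelian group with basis $\{e_z\}_{z \in Z_n}$, and let $R$ be
the subgroup generated by the rows of $\partial$.  Up to sign, these rows are
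the polygons $\sum_{\omega \in Z_{p_i}} e_{z\omega}$.

\begin{proposition}[R\'edei, de Bruijn, Schoenberg]
\label{integer-proposition}
The assignment $e_z \mapsto z$ induces an isomorphism
$\ZZ^{Z_n}/R \cong \ZZ[\zeta]$.
\end{proposition}

\begin{proof}
Every polygon maps to zero, so the map is well defined, and it is clearly
onto.  If $z$ has $\omega_i=1$ in~\eqref{coordinates}, then the congruence
$$
e_z \equiv -\sum_{\omega \in Z_{p_i} \setminus \{1\}} e_{z\omega} \pmod{R}
$$
replaces $z$ by roots with $\omega_i \neq 1$ and with the other coordinates
unchanged.  Applying it for $i=1,\ldots,r$ shows that the $e_b$ with
$b \in B$ generate $\ZZ^{Z_n}/R$.  Their images are linearly independent by
Remark~\ref{basis-remark}, so the map is injective.
\end{proof}

Now let $n>1$ be square-free, so that $t=1$.  For $T \subset Z_n$, let
$\Delta_T$ be the subcomplex of $\Delta^{r-1}_{p_1,\ldots,p_r}$ consisting of
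the $(r-2)$-skeleton and the facets labeled by $T$.  The next statement is a
cohomological form of the result behind Musiker and Reiner's topological
interpretation of the coefficients of $\Phi_n$ \cite{MusikerReiner}; see
also~\cite{Meshulam}.

\begin{corollary}
Let $n>1$ be square-free, and let $T \subset Z_n$.

Then $\tilde{H}^{r-1}(\Delta_T,\ZZ)$ is isomorphic to the quotient of
$\ZZ[\zeta]$ by the $\ZZ$-span of $Z_n \setminus T$.
\end{corollary}

\begin{proof}
By definition, this cohomology group is $\ZZ^T$ modulo the rows of $\partial$
restricted to $T$.  Equivalently, it is the quotient of $\ZZ^{Z_n}/R$ by the
subgroup generated by the $e_z$ with $z \notin T$.  Now apply
Proposition~\ref{integer-proposition}.
\end{proof}

\end{document}
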